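\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\Tor}{Tor}
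\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\wdim}{wdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\divi}{div}

\title[The Weak Dimension of Absolute Integral Closures]
{The Weak Global Dimension of Absolute Integral Closures via Ghost Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the absolute integral closure of a $d$-dimensional affine
domain over a field $k$ of characteristic $p$, with $d\ge2$, has weak
global dimension exactly $2d-1$ when $k$ is not algebraic over $\FF_p$.
If $k$ is also countable, the global dimension is $2d$. The upper bound
comes from a theorem on ghost maps of Koszul complexes, which identifies
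flat dimension with cohomological dimension over perfect rings.
\end{abstract}

\maketitle

\section{Introduction}

Over a singular local ring, there are modules with nonzero Tor in every
degree. In prime characteristic, much of this homology disappears after
adjoining roots. The two standard ways of doing so lead to the perfection
$R_\perf$ and, for a domain $R$, to the absolute integral closure $R^+$,
the integral closure of $R$ in an algebraic closure of its fraction field.
This paper determines how much of the homology remains.

The relevant invariant is the weak global dimension $\wdim A$, the supremum
of the degrees $i$ in which $\Tor^A_i(-,-)$ is nonzero. For a regular
noetherian ring, it equals the Krull dimension. The rings $R_\perf$ and
$R^+$ are rarely noetherian, but they resemble regular rings in several
ways. Hochster and Huneke \cite{HH} proved the following.
\begin{quote}
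\textit{If $R$ is an excellent local domain of prime characteristic, then
every system of parameters of $R$ is a regular sequence on $R^+$.}
\end{quote}
Aberbach and Hochster \cite{AH} then showed that radicals of finitely
generated ideals in perfect rings have finite flat dimension. Bhatt and
Scholze \cite[Section 11]{BS} showed that the perfection of a
$d$-dimensional algebra of finite type over a perfect field has finite
global dimension, and they record the bound $2d+1$, due to Gabber.
Asgharzadeh \cite{As1,As2} studied the global and weak dimensions of
$R_\perf$ and $R^+$, proving finiteness results and computing special
cases. This leaves the problem of finding the actual value for $R^+$. To
our knowledge, it has not been determined in any dimension $d\ge2$.

Our starting point is an exact form of the Aberbach--Hochster theorem.
Write $\cd(I,A)$ for the supremum of the degrees in which the local
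cohomology $H^i_I(A)$ is nonzero.

\begin{introtheorem}\label{thm:A}
If $A$ is a perfect ring of characteristic $p$ and $I$ is a finitely
generated ideal, then $\fd_A(A/\sqrt I)=\cd(I,A)$.
\end{introtheorem}

Each side measures when a map between Koszul complexes is ghost, that is,
zero on homology. One side involves large powers of the generators of $I$,
the other involves small powers, and Frobenius carries one situation to
the other. Applying the theorem to the ideal of the diagonal gives the
following bounds.

\begin{introtheorem}\label{thm:B}
Let $R$ be a noetherian ring of characteristic $p$ and finite dimension
$d$. Then $\wdim R_\perf\le 2d$. Suppose in addition that $d\ge1$ and
that, for each prime $\fp$ of height $d$, the completion of $R_\fp$ is
normal with perfect residue field. Then $\wdim R_\perf\le 2d-1$.
\end{introtheorem}

The first inequality is of the same kind as the bounds cited above, and
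the point of the theorem is the second. Since $R^+$ is Cohen--Macaulay,
one might expect its weak dimension to drop further, to $d$. Our main
result shows that the bound $2d-1$ is attained.

\begin{introtheorem}\label{thm:C}
Let $k$ be a field of characteristic $p$ that is not algebraic over
$\FF_p$. Let $R$ be a domain of dimension $d\ge2$. Suppose that either $R$
is finitely generated over $k$, or $k$ is perfect and $R$ is a complete
noetherian local $k$-algebra with residue field $k$. Then
\[
  \wdim R^+=2d-1 \quad\text{and}\quad \gldim R^+\ge 2d .
\]
If $R$ is countable, then $\gldim R^+=2d$.
\end{introtheorem}

The lower bound comes from fractional ideals whose product is a maximal
ideal of $R^+$. We build them from a point of infinite order on an
elliptic curve, and this is where the hypothesis on $k$ enters. When $k$
is algebraic over $\FF_p$ we do not obtain the exact value. For finitely
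generated $R$, we show that it is $2d-2$ or $2d-1$
(Proposition~\ref{pro:finite-field}). See Remarks~\ref{rem:lyubeznik}
and~\ref{rem:coherence} for further comparison with earlier work.

\subsection*{Outline}
\begin{itemize}
\item Section~\ref{sec:koszul} collects facts about Koszul complexes over
perfect rings.
\item Section~\ref{sec:ghost} treats ghost maps and proves
Theorem~\ref{thm:A}.
\item Section~\ref{sec:diagonal} proves Theorem~\ref{thm:B} by reduction
to the diagonal.
\item Section~\ref{sec:lower} produces nonzero Tor in degree $2d-1$.
\item Section~\ref{sec:plus} proves Theorem~\ref{thm:C}.
\end{itemize}

\section{Perfect Rings and Koszul Complexes}\label{sec:koszul}

The material in this section is standard; see \cite{AH,BIM,BS}. We include
the short proofs.

\begin{notation}\label{not:koszul}
All rings are commutative $\FF_p$-algebras, and $q$ denotes a power of
$p$. Let $\bx=x_1,\dots,x_n$ be a sequence in a ring $A$, and let
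$I=(\bx)$.
\begin{itemize}
\item $A$ is \emph{perfect} if its Frobenius is bijective. The colimit of
$A$ along Frobenius is $A_\perf$.
\item $K(\bx;M)$ is the Koszul complex with coefficients in $M$, and
$\bx^r=x_1^r,\dots,x_n^r$.
\item $\Gamma=\bigotimes_i(A\to A[1/x_i])$, placed in cohomological
degrees $0,\dots,n$, and $H^i_I(M)=H^i(\Gamma\otimes_AM)$.
\item A module is \emph{$I$-torsion} if each of its elements is killed by
a power of $I$.
\item Degrees are homological unless stated otherwise, with $H^i=H_{-i}$.
\end{itemize}
\end{notation}

\begin{construction}\label{con:tower}
Suppose $A$ is perfect. For positive $r\in\ZZ[1/p]$, put
$K(r)=K(\bx^r;A)$. For $r\ge s$, let $K(r)\to K(s)$ be the map of Koszul
algebras that multiplies the $i$th exterior generator by $x_i^{r-s}$.
Writing $(-)^\vee=\Hom_A(-,A)$, we have
\[
  \Gamma\cong\varinjlim_{r\to\infty}K(r)^\vee .
\]
Base change along Frobenius takes $K(r)\to K(s)$ to $K(pr)\to K(ps)$.
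\end{construction}

\begin{lemma}\label{lem:resolution}
If $A$ is perfect, then $\varinjlim_{r\to0}K(r)$ is a flat resolution of
$\bar A=A/\sqrt I$. In particular, $\fd_A\bar A\le n$ and
$\bar A\lotimes_A\bar A\simeq\bar A$.
\end{lemma}

\begin{proof}
Taking roots is additive, so $\sqrt I$ is generated by the elements
$x_i^{1/q}$. Suppose first that $n=1$. The differential of the colimit has
image $\sqrt I$. If $ax_1^r=0$, then $ax_1^{r-s}=0$ for $0<s<r$ because
$A$ is reduced, so the differential is injective. The ring
$A/\sqrt{(x_1)}$ is again perfect, and the general case follows by
induction on $n$. Finally, after tensoring with $\bar A$, the transition
maps with $r>s$ vanish in positive degrees.
\end{proof}

\begin{lemma}\label{lem:torsion}
Let $A\to B$ be a ring map such that $K(\bx;A)\to K(\bx;B)$ is a
quasi-isomorphism, and let $M$ be an $I$-torsion $A$-module. Then
$M\simeq M\lotimes_AB$. Thus $M$ is a $B$-module, and
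$M\lotimes_AW\simeq M\lotimes_BW$ for every $B$-module $W$.
\end{lemma}

\begin{proof}
Let $C$ be the cone of $A\to B$, so that $K(\bx;A)\otimes_AC$ is acyclic.
For each integer $j\ge1$, the complex $K(\bx^j;A)^\vee$ lies in the thick
subcategory generated by $K(\bx;A)$. Passing to the colimit shows that
$\Gamma\otimes_AC$ is acyclic. Since $M\simeq M\otimes_A\Gamma$, we get
$M\lotimes_AC\simeq0$. The last assertion is associativity of the derived
tensor product.
\end{proof}

\section{Ghost Maps and Cohomological Dimension}\label{sec:ghost}

Maps of complexes that vanish on homology go back to Kelly \cite{Kelly}
and are called ghost maps; see \cite{Christensen}. We use a version of
this condition that allows arbitrary coefficients.

\begin{definition}
Let $u\colon P\to Q$ be a map of bounded complexes of finite free
$A$-modules. We call $u$ \emph{universally ghost in degree $i$} if
$H_i(u\otimes_AM)=0$ for every $A$-module $M$.
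\end{definition}

This property is preserved by base change along any ring map.

\begin{lemma}\label{lem:dual}
The map $u$ is universally ghost in degree $i$ if and only if $u^\vee$ is
universally ghost in degree $-i$.
\end{lemma}

\begin{proof}
The functor $(-)^*=\Hom_\ZZ(-,\mathbb Q/\ZZ)$ is exact and faithful, and
$(P\otimes_AM)^*\cong P^\vee\otimes_AM^*$. Hence $H_i(u\otimes M)^*$ is
identified with $H_{-i}(u^\vee\otimes M^*)$. This proves the ``if''
direction. The other follows by replacing $u$ with $u^\vee$.
\end{proof}

\begin{lemma}\label{lem:uniform}
Let $P_0\to P_1\to\cdots$ be maps of bounded complexes of finite free
modules. If $\varinjlim_jH_i(P_j\otimes_AM)=0$ for every module $M$, then
$P_0\to P_j$ is universally ghost in degree $i$ for all $j\gg0$.
\end{lemma}

\begin{proof}
Otherwise, for every $j$ there are a module $M_j$ and a class
$z_j\in H_i(P_0\otimes M_j)$ with nonzero image in $H_i(P_j\otimes M_j)$.
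Each functor $H_i(P_j\otimes-)$ commutes with products. Thus $(z_j)_j$ is
a class with coefficients in $\prod_jM_j$ that survives to the colimit,
contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Write $I=(\bx)$ and fix an integer $c$. We show that the following
conditions are equivalent.
\begin{enumerate}
\item $H^i_I(A)=0$ for all $i>c$.
\item For some $q>1$, the map $K(q)\to K(1)$ is universally ghost in all
degrees $i>c$.
\item $\Tor^A_i(A/\sqrt I,M)=0$ for all $i>c$ and all modules $M$.
\end{enumerate}
Frobenius is an automorphism of $A$. So, by
Construction~\ref{con:tower}, if one of the maps $K(q^{j+1})\to K(q^j)$
with $j\in\ZZ$ is universally ghost in a given degree, then they all are.

Assume (2). Using the maps with $j<0$ and Lemma~\ref{lem:resolution}, we
obtain (3). Using the duals of the maps with $j\ge0$ and
Lemma~\ref{lem:dual}, we obtain (1).

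Assume (1). As $\Gamma$ is a bounded complex of flat modules with no
cohomology above degree $c$, we have $H^i_I(M)=0$ for all $M$ and all
$i>c$. Only finitely many degrees are involved, so
Lemma~\ref{lem:uniform} gives one $q>1$ such that
$K(1)^\vee\to K(q)^\vee$ is universally ghost in every degree $-i<-c$.
Lemma~\ref{lem:dual} now gives (2).

Assume (3). By Lemmas~\ref{lem:resolution} and~\ref{lem:uniform}, there is
a $q>1$ such that $K(1)\to K(1/q)$ is universally ghost in all degrees
$i>c$. This also gives (2).
\end{proof}

\begin{remark}\label{rem:lyubeznik}
The bound of Aberbach and Hochster \cite{AH} is in terms of the number of
generators of $I$. Theorem~\ref{thm:A} allows us to use vanishing theorems
for local cohomology in its place. For ideals in a regular local ring, a
closely related description of the vanishing of local cohomology through
nilpotence of Frobenius is due to Lyubeznik \cite{Ly}. Our application
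requires a singular ambient ring.
\end{remark}

\section{Reduction to the Diagonal}\label{sec:diagonal}

We follow Serre's method of reduction to the diagonal \cite{Serre}. The
improvement from $2d$ to $2d-1$ rests on the following two results.

\begin{remark}\label{rem:cited}
\begin{enumerate}
\item (Hartshorne--Lichtenbaum \cite[Theorem 3.1]{Ha}.) If $T$ is a
complete noetherian local domain of dimension $n$ and $J$ is an ideal with
$\dim T/J>0$, then $H^n_J(T)=0$.
\item (\cite[\S7.5]{EGA}.) If $S$ is a normal complete noetherian local
ring with perfect coefficient field $\kappa$, then the completed tensor
product $S\widehat\otimes_\kappa S$ is normal. Being local, it is
therefore a domain.
\end{enumerate}
\end{remark}

\begin{proposition}\label{pro:torsion-bound}
Let $(R,\fm,k)$ be a noetherian local ring of dimension $d$, and let $M$
and $N$ be $\fm$-torsion modules over $R_\perf$. Then
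$\Tor_i^{R_\perf}(M,N)=0$ for $i>2d$. If $d\ge1$, the field $k$ is
perfect, and $\widehat R$ is normal, then this also holds for $i=2d$.
\end{proposition}

\begin{proof}
Let $\bx$ be a system of parameters. For any $R$-algebra $R'$, the complex
$K(\bx;R'_\perf)$ is the colimit of the complexes $K(\bx^q;R')$ along
Frobenius.

We first change the ring. Write $\widehat R=k[[\mathbf y]]/J$, put
$\kappa=k_\perf$, and let $S=\kappa[[\mathbf y]]/J\kappa[[\mathbf y]]$.
This ring is flat over $R$ and has dimension $d$. The Koszul homology of
$\bx^q$ has finite length, so
\[
  H_*K(\bx^q;S)\cong H_*K(\bx^q;R)\otimes_k\kappa .
\]
Frobenius acts here by $h\otimes\lambda\mapsto F(h)\otimes\lambda^p$, and
every $\lambda$ has a $p$-power that lies in $k$. Therefore
$K(\bx;R_\perf)\to K(\bx;S_\perf)$ is a quasi-isomorphism. By
Lemma~\ref{lem:torsion}, we may compute Tor over $A=S_\perf$.

Let $T=S\widehat\otimes_\kappa S$, a complete local ring of dimension
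$2d$, and let $B=T_\perf$. Both $S\otimes_\kappa S$ and $T$ are flat over
the first factor $S$, and they agree modulo each power of its maximal
ideal. The map between them thus induces a quasi-isomorphism on the Koszul
complexes of $\bx^q\otimes1$, and hence on those of
$(\bx^q\otimes1,1\otimes\bx^q)$. Passing to the colimit, we see that
Lemma~\ref{lem:torsion} applies to $A\otimes_\kappa A\to B$, the sequence
$(\bx\otimes1,1\otimes\bx)$, and the torsion module $M\otimes_\kappa N$.
It gives
\[
  M\lotimes_AN
  \simeq(M\otimes_\kappa N)\lotimes_{A\otimes_\kappa A}A
  \simeq(M\otimes_\kappa N)\lotimes_BA .
\]
So it suffices to bound $\fd_BA$.

Let $\Delta$ be the kernel of the multiplication map $T\to S$. Then
$A=B/\sqrt{\Delta B}$, and Theorem~\ref{thm:A} yields
\[
  \fd_BA=\cd(\Delta B,B)\le\cd(\Delta,T)\le\dim T=2d .
\]
Under the additional hypotheses, $S=\widehat R$ is normal and
$\dim T/\Delta=d>0$. Remark~\ref{rem:cited} then shows that
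$\cd(\Delta,T)\le2d-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We argue by induction on $d$. Vanishing of Tor can be checked locally, and
by induction the primes of height less than $d$ contribute at most $2d-2$.
We may therefore assume that $R$ is local of dimension $d$. If $d=0$, then
$A=R_\perf$ is a field, so assume $d\ge1$.

Form $\Gamma$ from a system of parameters of $R$. Let $M$ and $N$ be
$A$-modules and put $X=M\lotimes_AN$. There is a triangle
\[
  \Gamma\otimes_AX\to X\to\check C\otimes_AX ,
\]
where the \v Cech complex $\check C$ lies in nonpositive homological
degrees. Its terms are sums of localizations of $A$ at elements of the
maximal ideal of $R$. By induction, $\check C\otimes_AX$ has no homology
above degree $2d-2$.

On the other hand,
$\Gamma\otimes_AX\simeq(\Gamma\otimes_AM)\lotimes_A(\Gamma\otimes_AN)$.
Both factors are bounded complexes in nonpositive degrees with torsion
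homology. Filtering them by their homology modules and applying
Proposition~\ref{pro:torsion-bound} gives the asserted bounds.
\end{proof}

\begin{example}
Normality cannot be dropped from the second bound. Let $A$ be the
perfection of $\FF_p[u,v]/(uv)$. A local ring of weak dimension at most
one is a valuation domain, so $\wdim A\ge2$. By the K\"unneth formula and
Theorem~\ref{thm:B}, the $d$-fold tensor power of $A$ has weak dimension
$2d$.
\end{example}

\section{Almost Invertible Ideals}\label{sec:lower}

The argument in this section borrows the viewpoint of almost ring theory
\cite{GR}, in which modules killed by an idempotent ideal are ignored. The
Tor class that we construct is itself killed by such an ideal.

\begin{notation}\label{not:lower}
Let $(A,\fn,\kappa)$ be a perfect local domain. Let $\bx=x_1,\dots,x_d$,
with $d\ge2$, be a regular sequence such that $\fn=\sqrt{(\bx)}$. Tensor
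products are over $A$ unless indicated otherwise. A bounded below complex
is \emph{negligible} if $\fn$ kills its homology.
\end{notation}

\begin{remark}\label{rem:negligible}
By Lemma~\ref{lem:resolution}, we have $\fd_A\kappa\le d$ and
$\fn\lotimes\kappa\simeq0$. The homology modules of a negligible complex
$C$ are $\kappa$-vector spaces. Hence $\fn\lotimes C\simeq0$ and
$C\simeq\kappa\lotimes C$.
\end{remark}

\begin{theorem}\label{thm:lower}
Suppose that $\fa$ and $\fb$ are $A$-submodules of $\Frac A$ with
$\fa\fb=\fn$, and that $x_1,x_2$ is a weakly regular sequence on each of
them. Put $M=\fa/\bx\fa$ and $N=\fb/\bx\fb$. Then $\Tor^A_{2d-1}(M,N)$
contains a copy of $\kappa$, and $\pd_AM\ge2d$.
\end{theorem}

For the proof, set
\[
  Z=K(\bx;\fa),\qquad Z'=K(\bx;\fb),\qquad W=K(\bx;A)\otimes K(\bx;A).
\]
The augmentations and the multiplication $\fa\lotimes\fb\to A$ give maps
\[
  M\lotimes N\xleftarrow{\ \rho\ }Z\lotimes Z'\xrightarrow{\ \mu\ }W .
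\]
The next two lemmas describe these maps after tensoring with $\fn$ and
with $\kappa$.

\begin{lemma}\label{lem:with-n}
The maps $\fn\lotimes\rho$ and $\fn\lotimes\mu$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
Write $t\in\fn$ as $\sum_{j=1}^ra_jb_j$ with $a_j\in\fa$ and $b_j\in\fb$.
Multiplication by $t$ on $\fa$ factors as
\[
  \fa\xrightarrow{(b_j)}A^r\xrightarrow{(a_j)}\fa .
\]
Since $\bx$ is regular on $A$, the ideal $\fn$ kills $H_i(Z)$ for $i>0$.
By symmetry, it kills $H_i(Z')$ for $i>0$. Thus $Z\to M$ and $Z'\to N$
have negligible cones, and Remark~\ref{rem:negligible} gives the claim for
$\rho$.

The same factorization shows that $\fn$ kills $\Tor_i(\fa,\fb)$ for $i>0$.
It also kills the kernel of $\fa\otimes\fb\to A$. Indeed, if
$\sum_jc_jc'_j=0$ with $c_j\in\fa$ and $c_j'\in\fb$, then for $a\in\fa$
and $b\in\fb$ we have
\[
  ab\sum_jc_j\otimes c_j'=\sum_ja\otimes(bc_j)c_j'=0 .
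\]
The cokernel of $\fa\otimes\fb\to A$ is $\kappa$. So $\fa\lotimes\fb\to A$
has negligible cone, which gives the claim for $\mu$.
\end{proof}

\begin{lemma}\label{lem:with-k}
The map $H_{2d}(\kappa\lotimes\mu)$ is zero, and
$H_{2d}(\kappa\lotimes\rho)$ is surjective.
\end{lemma}

\begin{proof}
The map $\mu$ factors through $W\otimes\fn$, and
$\kappa\lotimes\fn\simeq0$. This proves the first claim.

Since $\fd\kappa\le d$, the K\"unneth formula gives
\[
  H_{2d}(\kappa\lotimes M\lotimes N)
  \cong\Tor_d(\kappa,M)\otimes_\kappa\Tor_d(\kappa,N).
\]
By symmetry, it is enough to show that
$H_d(\kappa\lotimes Z)\to\Tor_d(\kappa,M)$ is surjective. Its cokernel
embeds in $H_{d-1}(\kappa\lotimes\tau_{\ge1}Z)$. As $\tau_{\ge1}Z$ is
negligible and $d\ge2$, this group is $H_{d-1}(Z)$. It vanishes because
$x_1,x_2$ is weakly regular on $\fa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
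Every complex $C$ has a natural exact sequence
\[
  H_{2d}(C)\to H_{2d}(\kappa\lotimes C)
  \xrightarrow{\partial_C}H_{2d-1}(\fn\lotimes C)\to H_{2d-1}(C).
\]
The complex $W\simeq K(\bx;A/(\bx))$ has no homology above degree $d$, and
$d<2d-1$. So $\partial_W$ is an isomorphism, and its source is $\kappa$.
Lemma~\ref{lem:with-n} therefore gives
\[
  H_{2d-1}(\fn\lotimes M\lotimes N)\cong\kappa .
\]
We now apply both lemmas and the naturality of $\partial$. Using $\mu$, we
find that $\partial_{Z\lotimes Z'}=0$. Using $\rho$, we then find that
$\partial_{M\lotimes N}=0$. Hence $\kappa$ embeds in $\Tor_{2d-1}(M,N)$.

For the last assertion, let $N_0\subset N$ be the submodule of elements
killed by $\fn$, and put $N'=N/N_0$. Since $\fn=\fn^2$, no nonzero element
of $N'$ is killed by $\fn$. Since $\fd N_0\le d<2d-1$, the copy of
$\kappa$ also embeds in $\Tor_{2d-1}(M,N')$. If $\pd M\le2d-1$, this Tor
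module embeds in $P\otimes N'$ for a projective module $P$, and hence in a
direct sum of copies of $N'$. This is a contradiction.
\end{proof}

\begin{example}\label{ex:veronese}
Let $k$ be perfect, let $d\ge2$, and let $\ell>1$ be prime to $p$. Grade
$C=k[y_1,\dots,y_d]_\perf$ by total degree in
$\ZZ[1/p]/\ell\ZZ[1/p]=\ZZ/\ell$. Then $C_0$ is the perfection of the
$\ell$th Veronese subring of $k[\mathbf y]$. The sequence $x_i=y_i^\ell$
is regular on each summand $C_j$. The product $C_1C_{-1}$ lies in the
homogeneous maximal ideal of $C_0$, and it contains $x_i^{1/q}$ whenever
$q\equiv1\pmod\ell$. After localizing at that ideal,
Theorem~\ref{thm:lower} applies to $\fa=y_1^{-1}C_1$ and $\fb=y_1C_{-1}$.
Thus $\wdim C_0=2d-1$, and the second bound in Theorem~\ref{thm:B} is
sharp.
\end{example}

\section{Applications to Absolute Integral Closures}\label{sec:plus}

The ideals of Example~\ref{ex:veronese} come from a torsion divisor class,
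which dies in a finite extension. For $R^+$ we need a class of infinite
order.

\begin{construction}\label{con:cone}
Fix $d\ge2$ and an algebraically closed field $k'$ that is not algebraic
over $\FF_p$. Let $B=k'[[\bx]]^+$, where $\bx=x_1,\dots,x_d$.

Choose an elliptic curve $E$ over $\overline\FF_p$ with origin $o$. Its
torsion points are all defined over $\overline\FF_p$, so there is a point
$P\in E(k')$ of infinite order. On $Y=E_{k'}^{d-1}$, let $\OO(1)$ be the
external product of the bundles $\OO_E(3o)$, and let $L$ be the pullback
of $\OO(P-o)$ from the first factor. Put
\[
  S=\bigoplus_{n\ge0}H^0(Y,\OO(n)).
\]
This is a normal graded domain of dimension $d$, obtained by base change
from a ring $S_\circ$ over $\overline\FF_p$. A linear system of parameters
makes $S_\circ$ a finite extension of $\overline\FF_p[\bx]$. Choose an
embedding $S_\circ\subset\overline\FF_p[\bx]^+\subset B$ over
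$\overline\FF_p[\bx]$.

The completion $\widehat S=S\otimes_{k'[\bx]}k'[[\bx]]$ at the homogeneous
maximal ideal is a normal domain, finite over $k'[[\bx]]$. The induced map
$\widehat S\to B$ is injective, since its kernel lies over zero. We regard
$S\subset\widehat S\subset B$ as subrings.

Let $D$ be the cone over a divisor representing $L$. For $j\in\ZZ$, the
fractional ideal $S(jD)=\{f:\divi f+jD\ge0\}$ is identified with
$\bigoplus_nH^0(Y,L^j(n))$.
\end{construction}

\begin{lemma}\label{lem:cone}
For every $j$, the product $S(jD)\,S(-jD)$ contains $x_1^2,\dots,x_d^2$.
The class of $D$ has infinite order in $\Cl(\widehat S)$.
\end{lemma}

\begin{proof}
For line bundles $L_1$ and $L_2$ of degree three on an elliptic curve, the
multiplication $H^0(L_1)\otimes H^0(L_2)\to H^0(L_1\otimes L_2)$ is
surjective \cite[Theorem 6]{Mumford}. By the K\"unneth formula, so is
\[
  H^0(Y,L^j(1))\otimes H^0(Y,L^{-j}(1))\to H^0(Y,\OO(2)).
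\]
This proves the first claim.

We have $\Cl(S)=\Pic(Y)/\ZZ[\OO(1)]$. This group is unchanged by
localizing at the homogeneous maximal ideal, and it injects into
$\Cl(\widehat S)$ by Mori's theorem; see \cite{Fossum}. The bundle $L$ is
numerically trivial and has infinite order, so no nonzero power of it is a
power of $\OO(1)$.
\end{proof}

\begin{proposition}\label{pro:subring}
Let $A$ be a perfect local ring with $S\subset A\subset B$. Suppose $\bx$
is regular on $A$ and $\fn=\sqrt{\bx A}$ is its maximal ideal. Then
$\wdim A\ge2d-1$ and $\gldim A\ge2d$.
\end{proposition}

\begin{proof}
Inside $\Frac A$, define
\[
  \fa=\{a: a\,S(-D)\subset A\},\qquad \fb=\{b: b\,S(D)\subset A\}.
\]
Both modules have the form $\Hom_A(V,A)$. Since $\Hom_A(V,A)/x_1$ embeds
in $\Hom_A(V,A/x_1)$, the sequence $x_1,x_2$ is weakly regular on them. By
Theorem~\ref{thm:lower}, it remains to show that $\fa\fb=\fn$.

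Let $a\in\fa$ and $b\in\fb$. By Lemma~\ref{lem:cone}, both $x_1^2ab$ and
$x_2^2ab$ lie in $A$. As $x_1^2,x_2^2$ is a regular sequence, $ab\in A$.
Thus $\fa\fb\subset A$.

If $a^q\in S(qD)$ and $u\in S(-D)$, then $(au)^q\in S$, so $au\in A$.
Therefore $S(qD)^{1/q}\subset\fa$, and likewise $S(-qD)^{1/q}\subset\fb$.
Taking $q$th roots in Lemma~\ref{lem:cone} shows that
$x_i^{2/q}\in\fa\fb$ for all $i$ and $q$. Thus $\fn\subset\fa\fb$.

Suppose that $\fa\fb=A$. Since $A$ is local, there is a nonzero $a\in\fa$
with $a^{-1}\in\fb$. Let $m$ be the degree of $a$ over $\Frac\widehat S$,
and let $c$ be its norm. For $u\in S(-D)$ and $v\in S(D)$, the elements
$au$ and $a^{-1}v$ lie in $B$, so they are integral over $\widehat S$.
Taking norms gives $cu^m\in\widehat S$ and $c^{-1}v^m\in\widehat S$.
Writing $\widehat D$ for the pullback of $D$, we conclude that
\[
  \divi c+m\widehat D\ge0\quad\text{and}\quad-\divi c-m\widehat D\ge0 .
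\]
So $m\widehat D$ is principal, contrary to Lemma~\ref{lem:cone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $k'=\bar k$. A finite extension of domains does not change the
absolute integral closure. By Noether normalization or the Cohen structure
theorem, we may therefore identify $R^+$ with the subring $k'[\bx]^+$ or
$k[[\bx]]^+$ of $B$.

For the upper bound, write $R^+$ as the filtered union of the rings
$R'_\perf$, where $R'$ runs over the finite normal extensions of $k'[\bx]$
or $k[[\bx]]$ inside $R^+$. Each $R'$ is excellent, and its residue fields
at maximal ideals are perfect. So Theorem~\ref{thm:B} gives
$\wdim R'_\perf\le2d-1$. Tor commutes with filtered colimits of rings, and
hence $\wdim R^+\le2d-1$.

For the lower bounds, let $A$ be the localization of $R^+$ at the
contraction of the maximal ideal of $B$. It is perfect, it contains $S$,
and its maximal ideal is $\sqrt{\bx A}$. The sequence $\bx$ is regular on
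$A$ by the theorem of Hochster and Huneke quoted in the introduction.
Localization does not increase either dimension, so
Proposition~\ref{pro:subring} gives $\wdim R^+\ge2d-1$ and
$\gldim R^+\ge2d$.

Finally, a ring whose ideals are all countably generated satisfies
$\gldim\le\wdim+1$ by a theorem of Jensen \cite{Jensen}. If $R$ is
countable, then so is $R^+$, and thus $\gldim R^+=2d$.
\end{proof}

Over the remaining ground fields, the same construction determines the
weak dimension to within one.

\begin{proposition}\label{pro:finite-field}
Let $R$ be a domain of dimension $d\ge2$, finitely generated over an
algebraic extension of $\FF_p$. Then $2d-2\le\wdim R^+\le2d-1$.
\end{proposition}

\begin{proof}
The proof of the upper bound in Theorem~\ref{thm:C} applies unchanged.

Put $k=\overline\FF_p$ and $k'=\overline{k(t)}$, and identify $R^+$ with
$k[\bx]^+\subset B$. The ring $C=R^+\otimes_kk'$ is a perfect domain,
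integral over $k'[\bx]$, so it embeds in $B$. It contains $S$. The
sequence $\bx$ is regular on the localization of $C$ at the contraction of
the maximal ideal of $B$, by \cite{HH} and flat base change. Hence
$\wdim C\ge2d-1$ by Proposition~\ref{pro:subring}.

The field $k'$ is a filtered union of smooth one-dimensional $k$-algebras,
so it has flat dimension at most one over $k'\otimes_kk'$. For $C$-modules
$M$ and $N$ we have
\[
  M\lotimes_CN\simeq(M\lotimes_{R^+}N)\lotimes_{k'\otimes_kk'}k'.
\]
It follows that $\wdim C\le\wdim R^++1$.
\end{proof}

The upper bound can also be stated in terms of noetherian rings.

\begin{corollary}
Let $R$ be a normal domain of dimension $d\ge1$, finitely generated over a
perfect field of characteristic $p$. Let $M$ and $N$ be finitely generated
$R$-modules, and let $i\ge2d$. Then for all $q\gg0$, the natural map
\[
  \Tor^R_i(M,N)\to
  \Tor_i^{R^{1/q}}(R^{1/q}\otimes_RM,\,R^{1/q}\otimes_RN)
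\]
is zero.
\end{corollary}

\begin{proof}
The source is finitely generated, and the colimit of the targets vanishes
by Theorem~\ref{thm:B}.
\end{proof}

\begin{remark}\label{rem:coherence}
Aberbach and Hochster \cite{AH} used finiteness of flat dimension to show
that $R^+$ often fails to be coherent. The use of divisor classes of
infinite order to detect non-regular behavior of $R^+$ is in the spirit of
their work. Theorem~\ref{thm:C} measures the size of this failure. For
example, it shows that $R^+$ is not a filtered colimit of regular
noetherian rings of dimension at most $2d-2$.
\end{remark}

\end{document}
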